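\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rfl}{Refl}
\newcommand\bP{\mathbb P}
\newcommand\bX{\mathbb X}
\newcommand\fr{{}^\frown}
\newcommand\res{\mathbin\upharpoonright}
\newcommand\dn{\mathbin\downarrow}
\newcommand\dnt[1]{\mathbin{\downarrow_{#1}}}
\newcommand\up{\mathbin\uparrow}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\sch{\textsf{\textup{SCH}}}

\title[Reflection and the failure of SCH everywhere]{Stationary reflection and the failure of SCH at every singular cardinal}
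\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
From a cardinal $\kappa$ that is $\kappa^+$-supercompact we obtain a model in which every singular cardinal $\mu$ is a strong limit, $2^\mu>\mu^+$, and any fewer than $\cf(\mu)$ stationary subsets of $\mu^+$ reflect simultaneously.
\end{abstract}
\maketitle

\section*{Introduction}

Magidor \cite{Mag} proved from infinitely many supercompact cardinals that every stationary subset of $\aleph_{\omega+1}$ can reflect. It is harder to have reflection at $\mu^+$ while $\sch$ fails at $\mu$. This was first done by Sharon \cite{Sharon}, whose iteration grew into the $\Sigma$-Prikry forcing of Poveda, Rinot and Sinapova \cite{PRS}. Ben-Neria, Hayut and Unger \cite{BHU} treated all cofinalities, and Benhamou and Sinapova \cite{BS} reached $\aleph_{\omega_1}$. For uncountable cofinality these papers use uncountably many supercompact cardinals.

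A second line of work lowers the hypothesis. Hayut and Unger \cite{HU} obtained reflection at $\aleph_{\omega+1}$ from less than a $\kappa^+$-supercompact cardinal. The failure of $\sch$ at cofinality $\omega$ is added in \cite{BHU}, where it is asked whether one partially supercompact cardinal also suffices for uncountable cofinality. The main result of Oren \cite{Oren} is $\rfl_{<\rho}(\aleph_{\rho+1})$, for one regular $\rho$, from a $\kappa^+$-supercompact cardinal. That paper names the failure of $\sch$ as the next goal.

We answer the question of \cite{BHU}, and we do so for all singular cardinals in a single model. The large cardinal is the one used in \cite{Oren}, and the approachability assumptions made there are not needed.

The skeleton of our forcing is Merimovich's extender-based Radin forcing \cite{Mer1,Mer2}. At each limit point $\alpha$ of the generic club we iterate club shooting in $\alpha^+$, in the tradition of \cite{HS,Sharon,PRS,BS}. The word \emph{fragile} comes from \cite{PRS}. The idea of ordering names modulo measure one sets, so as to get an $\alpha^+$-closed poset, comes from \cite{HU,Oren}. The new problem is that the iterations at the points below $\alpha$ must be controlled by conditions at $\alpha$, although none of them is countably closed. We solve it by choosing names separately on the segments into which certain \emph{clocks} cut the generic club.

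\subsection*{Notations and definitions.}
The statement $\rfl_{<\eta}(S)$ says that any fewer than $\eta$ stationary subsets of $S$ have a common reflection point. The set $E^\lambda_{<\alpha}$ consists of the limit ordinals below $\lambda$ of cofinality less than $\alpha$. A poset is $\lambda$-closed if decreasing sequences of length less than $\lambda$ have lower bounds. We use three known facts. The first two are due to Shelah \cite{Sh}; see \cite{Eis}. For the third see \cite{Cum}.
\begin{enumerate}
\item[(F1)] A stationary set $S\subseteq E^\eta_\tau$ in the approachability ideal $I[\eta]$ stays stationary under $\tau^+$-closed forcing.
\item[(F2)] If $\alpha$ is regular, then $E^{\alpha^+}_{<\alpha}\in I[\alpha^+]$.
\item[(F3)] If $\lambda^{<\lambda}=\lambda$ and $\bX$ is $\lambda$-closed of size at most $\lambda$, then $\bX\times\Add(\lambda,1)$ is equivalent to $\Add(\lambda,1)$.
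\end{enumerate}

\subsection*{Paper overview.}
Section \ref{sec:forcing} defines the forcing and establishes its closure, its Prikry property and the cardinal structure of the extension. Section \ref{sec:proofs} proves the following theorems.

\begin{maintheorem}\label{mt1}
Assume $\gch$ and let $2\le n<\omega$. Suppose that $\kappa$ is $(\kappa+n+1)$-strong and that $\Add(\kappa^+,1)$ forces $\rfl_{<\kappa}(E^{\kappa^+}_{<\kappa})$. Then some forcing extension has an inaccessible cardinal below which every singular cardinal $\mu$ satisfies:
\begin{enumerate}
\item $\mu$ is a strong limit and $2^\mu=\mu^{+n}$;
\item $\rfl_{<\cf(\mu)}(\mu^+)$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{mt2}
Assume $\gch$, let $\kappa$ be $\kappa^+$-supercompact, and let $2\le n<\omega$. Then some forcing extension contains a transitive model of ZFC in which \textup{(1)} and \textup{(2)} hold for every singular cardinal $\mu$.
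\end{maintheorem}

The bound in (2) is optimal. If the regular cardinals $\mu_i$, $i<\cf(\mu)$, are cofinal in $\mu$, then the sets $E^{\mu^+}_{\mu_i}$ have no common reflection point.

\section{The forcing}\label{sec:forcing}

Assume the hypotheses of Main Theorem \ref{mt1}, and write $\alpha^*=\alpha^{+n}$. An inaccessible $\alpha$ is \emph{reflecting} if $\Add(\alpha^+,1)$ forces $\rfl_{<\alpha}(E^{\alpha^+}_{<\alpha})$.

\subsection{Extenders and clocks}

\begin{lemma}\label{seq}
After possibly lowering $\kappa$, there are a set $Z$ of reflecting cardinals with maximum $\kappa$ and $(\alpha,\alpha^*)$-extenders $E_{\alpha,\tau}$, for $\alpha\in Z$ and $\tau<o(\alpha)$, whose embeddings $j_{\alpha,\tau}\colon V\to M_{\alpha,\tau}$ satisfy:
\begin{enumerate}
\item $M_{\alpha,\tau}$ includes $H(\alpha^*)$ and is closed under $\alpha$-sequences;
\item $j_{\alpha,\tau}(\vec E)$ assigns to $\alpha$ the sequence $\langle E_{\alpha,\sigma}\mid\sigma<\tau\rangle$;
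\item $o(\kappa)=\kappa^+$, and $o(\alpha)<\alpha^+$ for $\alpha<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the reflecting $\alpha<\kappa$, in increasing order, choose a sequence satisfying (1) and (2) that either has length $\alpha^+$ or is shorter and cannot be lengthened. Let $j\colon V\to M$ have critical point $\kappa$, with $H(\kappa^{*+})\subseteq M$. Then $\kappa$ is reflecting in $M$. Use at $\kappa$ the sequence given by $j(\vec E)$. Clauses (1) and (2) for it are absolute between $M$ and $V$.

Suppose that its length is less than $\kappa^+$. The $(\kappa,\kappa^*)$-extender derived from $j$ belongs to $M$. The factor map from its ultrapower to $M$ has critical point above $\kappa^*$, so it fixes the sequence at $\kappa$. Thus this extender lengthens the sequence in $M$, a contradiction. Finally, replace $\kappa$ by the least $\alpha$ with $o(\alpha)=\alpha^+$.
\end{proof}

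Fix $\alpha\in Z$. An \emph{$\alpha$-domain} is a set $d\subseteq[\alpha,\alpha^*)$ with $\alpha\in d$ and $|d|\le\alpha$. A \emph{$d$-object} is an increasing function $u$ such that $\alpha\in\dom u\subseteq d$, the \emph{point} $\hat u:=u(\alpha)$ lies in $Z\cap\alpha$, and $\ran u$ is a $\hat u$-domain. Write $v<u$ if $\hat v<\hat u$ and $\dom v\subseteq\dom u$. For a set $A$ of objects let $A\dn u=\{v\circ u^{-1}\mid v\in A,\ v<u\}$. Put
\[X\in E_{\alpha,\tau}(d)\iff (j_{\alpha,\tau}\res d)^{-1}\in j_{\alpha,\tau}(X).\]
A set of objects, or of points, is \emph{large} if it has measure one for all $\tau<o(\alpha)$, and \emph{null} if it has measure one for none. ``Almost all'' refers to large sets. Evaluation at $(j_{\alpha,\tau}\res d)^{-1}$ gives the following standard facts.
\begin{itemize}
\item Each measure is $\alpha$-complete. If $X_a$ has measure one for all $a\in V_\alpha$, then so does $\{u\mid\forall a\in V_{\hat u}\ u\in X_a\}$. The same holds for diagonal intersections indexed by the objects $v<u$. A function with $F(u)\in V_{\hat u}$ is constant on a set of measure one.
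\item Restriction projects the measures for larger domains onto those for smaller ones. On a large set, $\dom u$ depends only on $\hat u$.
\item If $A$ is large, then $A\dn u$ is large at $\hat u$ for almost all $u$.
\end{itemize}

For $\tau<o(\alpha)$ fix a $\tau$-th canonical function $g_\tau$ on $\alpha$, and let
\[L_\tau=\{\beta\in Z\cap\alpha\mid o(\beta)<g_\tau(\beta)\},\qquad Y_\tau=\{\beta\in Z\cap\alpha\mid o(\beta)=g_\tau(\beta)\}.\]
So $E_{\alpha,\sigma}$ concentrates on $L_\tau$ if $\sigma<\tau$, on $Y_\tau$ if $\sigma=\tau$, and on neither if $\sigma>\tau$. A point $\beta$ is \emph{$\tau$-tidy} if either $\beta\in L_\tau\cup Y_\tau$ and $L_\tau\cap\beta$ is large at $\beta$, or $\beta\notin L_\tau\cup Y_\tau$ and $Y_\tau\cap\beta$ is not null at $\beta$. By coherence, almost all points are $\tau$-tidy. We apply words about points to objects through $u\mapsto\hat u$.

A \emph{clock} is a function $\gamma\mapsto\tau(\gamma)$ from $\alpha$ to $o(\alpha)$. Its \emph{ticks} along a set $K\subseteq\alpha$ are defined as follows. The first tick is $0$. The next tick after $\gamma$ is the least element of $K\setminus L_{\tau(\gamma)}$ above $\gamma$. Limits of ticks that lie in $K$ are ticks. The largest tick, if there is one, is the \emph{state} of $K$.

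For $\alpha<\kappa$ with $o(\alpha)>0$ we fix \emph{standard clocks} and a large set of \emph{typical} points.
\begin{enumerate}
\item[(A)] If $o(\alpha)=\tau+1$, the standard clock is constant with value $\tau$. Typical points are $\tau$-tidy and lie in $L_\tau\cup Y_\tau$.
\item[(B)] If $o(\alpha)$ is a limit of cofinality $\rho<\alpha$, fix $\langle\tau_i\mid i<\rho\rangle$ increasing and cofinal in it. The standard clocks are the constants $\tau_i$. A typical $\beta$ is $\tau_i$-tidy for all $i$ and lies in some $L_{\tau_i}$. Moreover, $\beta\in L_{\tau_i}\cup Y_{\tau_i}$ implies $\beta\in L_{\tau_{i'}}$ for all $i'>i$.
\item[(C)] If $\cf(o(\alpha))=\alpha$, fix $\langle\tau_\gamma\mid\gamma<\alpha\rangle$ increasing and cofinal. The standard clock is $\gamma\mapsto\tau_\gamma$. A typical $\beta$ meets the requirements of (B) for the indices below $\beta$.
\end{enumerate}
By shrinking $\omega$ times, we also arrange that the typical points form a large set at every typical point. If $o(\alpha)=0$, no point is typical.

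Suppose that $K\subseteq\alpha$ has a last atypical point $\beta_0$, or has none, in which case let $\beta_0=0$. In cases (A) and (C), let $\rho=\omega$ and let $\kappa_i(K)$ be the $i$-th tick above $\beta_0$. In case (B), let $\kappa_i(K)$ be the least element of $K\setminus L_{\tau_i}$ above $\beta_0$. These values may be undefined.

\subsection{The conditions}

We define $\bP_\alpha$ by recursion on $\alpha\in Z$, together with its \emph{stages} $\bP_{\alpha,\xi}$ for $\xi\le\alpha^*$. In Subsection \ref{sub:terms} we choose, for each $\zeta<\alpha^*$, a set $\Sigma_\zeta$ of at most $\alpha^+$ many $\bP_{\alpha,\zeta}$-names for closed bounded subsets of $\alpha^+$. A \emph{term at $\alpha$} is a function $c$ with $\dom c\in[\alpha^*]^{\le\alpha}$ and $c(\zeta)\in\Sigma_\zeta$. Missing values are read as names for $\emptyset$. If $o(\alpha)=0$ or $\alpha=\kappa$, only the empty term is allowed.

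\begin{definition}
A \emph{block at $\alpha$} is a tuple $r=(f,A,h,t,c)$ such that:
\begin{enumerate}
\item $f$ maps an $\alpha$-domain $d$ into $\alpha$;
\item $A$ is a large set of $d$-objects, on which $\dom u$ depends only on $\hat u$;
\item $c$ is a term at $\alpha$, and for $u\in A$, $t(u)$ is a term at $\hat u$ and $h(\hat u)\in\col(\hat u^{*+},{<}\alpha)$;
\item for $u\in A$, the tuple $r\dn u:=(f\circ u^{-1},A\dn u,h',t',t(u))$ is a block at $\hat u$, where $h'$ is the restriction of $h$ and $t'(v\circ u^{-1})=t(v)$;
\item if $\alpha=\kappa$, then for all large $\tau<\kappa^+$ the term $t(u)$ is empty on a set in $E_{\kappa,\tau}(d)$.
\end{enumerate}
\end{definition}

Clause (4) can always be arranged by shrinking $A$ $\omega$ times and intersecting. We do this without mention. A \emph{shrinking} of $r$ is a block obtained by reducing $A$ only. The \emph{base} of $r$ is $(f,A,h)$. A base $(f',A',h')$ \emph{extends} it if $f'\supseteq f$ and every $u\in A'$ satisfies $u\res d\in A$ and $h'(\hat u)\supseteq h(\hat u)$. When an object $u$ over a larger domain is used with $r$, we mean $u\res d$.

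Let $f\oplus u$ be $f$ overwritten by $u$. The block $r\up u$ is obtained from $r$ by replacing $f$ with $f\oplus u$ and $A$ with $\{v\in A\mid u<v\}$. If the objects of $r$ are $\tau$-tidy and $\hat u\in Y_\tau$, then $r\dnt\tau u$ denotes the shrinking of $r\dn u$ to the objects in $L_\tau$.

\begin{definition}
A \emph{stem} for $\alpha$ is a pair $x=(y,e)$ of one of two kinds. Either $y\in\bP_\beta$ for some $\beta<\alpha$ and $e\in\col(\beta^{*+},{<}\alpha)$, or $y=\emptyset$, $\beta=0$ and $e\in\col(\omega_1,{<}\alpha)$. We call $\beta$ the \emph{top} of $x$.

A condition of $\bP_\alpha$ is a pair $p=x\fr r$ of a stem and a block such that $x\in V_{\hat u}$ for all $u\in A$. We write $x\fr r$ for any stem and block, dropping the objects that violate this. The stage $\bP_{\alpha,\xi}$ consists of the conditions with $\dom c\subseteq\xi$, and $p\res\xi$ is obtained by restricting $c$ to $\xi$.

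For $u\in A$ let $p\dn u=x\fr(r\dn u)\in\bP_{\hat u}$, and let
\[p\fr u=(p\dn u,h(\hat u))\fr(r\up u).\]
A \emph{one-step extension} of $p$ is either some $p\fr u$ or the result of a one-step extension of $y$.
\end{definition}

It is convenient to treat $\alpha$ as an extra object, with $\hat\alpha=\alpha$, $p\dn\alpha=p$ and $t(\alpha)=c$. The \emph{coordinates} of $r$ are the pairs $(u,\zeta)$ with $u\in A\cup\{\alpha\}$ and $\zeta\in\dom t(u)$. We order them by $\hat u$ and then by $\zeta$.

\begin{definition}
Let $q=(y',e')\fr r'$ and $p=(y,e)\fr r$ have the same top. Then $q\le^*p$ if $y'\le^*y$, $e'\supseteq e$, the base of $r'$ extends that of $r$, and for all $u\in A'\cup\{\alpha\}$ and $\zeta\in\dom t(u)$ we have $\zeta\in\dom t'(u)$ and
\[(q\dn u)\res\zeta\Vdash t'(u)(\zeta)\text{ end-extends }t(u)(\zeta).\]
We put $q\le p$ if $q\le^*p'$ for some $p'$ obtained from $p$ by finitely many one-step extensions. A stem $(y',e')$ \emph{extends} $(y,e)$ if they have the same top, $y'\le y$ and $e'\supseteq e$.
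\end{definition}

For $v<u$ in $A$ one computes that $(p\fr v)\fr u=(p\fr u)\fr(v\circ u^{-1})$. By induction on $\alpha$ it follows that if $q\le^*p$, then every one-step extension of $q$ directly extends one of $p$. So $\le$ is transitive.

The points \emph{filled} by $p$ are its top and the points filled by $y$. If $q\le p$ fills a point $\gamma$ above the top of $p$, then $q\le p\fr u$ for some $u$ with $\hat u=\gamma$. This $u$ is unique. Indeed, the added objects can be read off from the functions $f$ in $q$, starting with the last one, because their domains are determined by their points.

Each stage is a complete subposet of the later ones. There are $\alpha$ stems, $|\bP_\alpha|\le\alpha^*$, and a block has at most $\gamma^*$ objects with point $\gamma$. For a generic $G$, let $K$ be the set of filled points. For $\beta\in K$, the parts at $\beta$ of the conditions in $G$ form a $\bP_\beta$-generic filter $G_\beta$. If $\beta<\beta'$ are consecutive in $K$, then $G_{\beta'}$ is equivalent to a generic for
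\begin{equation}\label{prod}
\bP_\beta\times\col(\beta^{*+},{<}\beta')\times\Add(\beta'^+,\beta'^*).
\end{equation}
At the first point of $K$ the factor $\bP_\beta$ is absent and the collapse starts at $\omega_1$.

A stem $(y,e)$ with top $\beta$ \emph{decides the state $\gamma$} of a clock if $y$ forces that $(\dot K\cap\beta)\cup\{\beta\}$ has state $\gamma$. If $y=\emptyset$, the state is $0$. The stem is \emph{canonical}, with index $i$, if $y$ forces that $\kappa_i((\dot K\cap\beta)\cup\{\beta\})=\beta$. A clock \emph{covers} a point $\beta$ if $\bP_\beta$ forces that $\dot K\cap\beta$ has a state $\gamma$ and that $\beta\in L_{\tau(\gamma)}\cup Y_{\tau(\gamma)}$.

\begin{lemma}\label{club}
Let $K$ come from a generic for a stage of $\bP_\alpha$.
\begin{enumerate}
\item $K$ is closed in $\alpha$, and $\beta\in K\cup\{\alpha\}$ is a limit point exactly when $o(\beta)>0$. In that case every large set at $\beta$ contains a tail of $K\cap\beta$, and every non-null set meets $K\cap\beta$ cofinally.
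\item The constant clock $\tau$ covers the $\tau$-tidy points of $L_\tau\cup Y_\tau$. If $\alpha<\kappa$, every typical point is covered by a standard clock.
\item If $\alpha<\kappa$ and $o(\alpha)>0$, then $\langle\kappa_i(K)\mid i<\rho\rangle$ is defined, nondecreasing and cofinal in $\alpha$. The conditions with canonical stems are dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a density argument, and it gives (2) for constant clocks. In case (C), let $\beta$ be typical and choose $\gamma_0<\beta$ with $\beta\in L_{\tau_{\gamma_0}}$. A tail of $K\cap\beta$ consists of typical points of $L_{\tau_{\gamma_0}}$. Such a point lies in $L_{\tau_\gamma}$ for every $\gamma\ge\gamma_0$ below it. So there is a last tick $\gamma<\beta$. If $\beta\notin L_{\tau_\gamma}\cup Y_{\tau_\gamma}$, tidiness would give a later tick in $Y_{\tau_\gamma}$.

For (3), the values exist by (1). If their supremum $\beta$ were below $\alpha$, it would be typical. In cases (A) and (C) this contradicts (2). In case (B), both $\beta$ and a tail of $K\cap\beta$ would lie in $L_{\tau_i}$ for all large $i$, which is impossible. Finally, let $p\in G$ have only typical objects. Fill some $\kappa_i(K)$ above the top of $p$, and strengthen the lower part inside the generic so that the stem is canonical.
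\end{proof}

\subsection{Fragile sets and the choice of names}\label{sub:terms}

For a stem $x$, let $\bX_{x,\xi}$ be the set of blocks with $\dom c\subseteq\xi$. We order it by $s\le_xr$ if some shrinking of $x\fr s$ directly extends $x\fr r$. We omit $\xi$ when it is understood.

Let $\alpha<\kappa$, $o(\alpha)>0$ and $\lambda=\alpha^+$. Fix surjections $\pi_\delta\colon\alpha\to\delta$ for $0<\delta<\lambda$. For $\beta<\alpha$, let $T_\beta$ be the set of limit $\delta<\lambda$ that have a club $C$ of size at most $\beta$ with $C\cap\delta'\subseteq\pi_{\delta'}[\beta]$ for all $\delta'\in C$. The sets $T_\beta$ increase with $\beta$, and their union is $E^\lambda_{<\alpha}$.

\begin{definition}
Let $\dot S$ be a $\bP_{\alpha,\xi}$-name for a subset of $\lambda$, and let $x$ be a stem with top $\beta$. The \emph{trace} $\dot S^x$ is the $\bX_{x,\xi}$-name for
\[\{\delta\in T_\beta\mid x\fr r\Vdash\delta\in\dot S\text{ for some }r\text{ in the generic}\}.\]
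A condition $x\fr r$ is \emph{weak for $\dot S$} if $x$ is canonical and $r$ forces $\dot S^x$ to be nonstationary. The name $\dot S$ is \emph{fragile below $p$} if such conditions are dense below $p$.
\end{definition}

At stage $\zeta<\alpha^*$, a bookkeeping function hands us a sequence of fewer than $\alpha$ many $\bP_{\alpha,\zeta}$-names for subsets of $\lambda$. By $\gch$ and Lemma \ref{cc} below, we can arrange that every such sequence of nice names, from any stage, is eventually handed to us. Let $\dot S_\zeta$ name the first member of the sequence that is fragile below some condition in the generic, or $\emptyset$ if there is none. Traces depend only on what is forced about a name, so $\dot S_\zeta$ is fragile below every condition. For each stem $x$, fix an $\bX_{x,\zeta}$-name $\dot C^x_\zeta$ for a club in $\lambda$ that is disjoint from $\dot S_\zeta^x$ if the latter is nonstationary.

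We let $\Sigma_\zeta$ be the closure of a name for $\emptyset$ under the following operations, choosing one nice name for each application.
\begin{enumerate}
\item[(T1)] From $\sigma$ and $\delta<\lambda$, form $\sigma\cup\{\delta\}$ if $\sigma\subseteq\delta$ and $\delta\notin\dot S_\zeta$, and $\sigma$ otherwise.
\item[(T2)] From $\sigma,\sigma'$, form $\sigma\wedge\sigma'$. This is $\sigma'$ if $\sigma'$ end-extends $\sigma$, and $\sigma$ otherwise.
\item[(T3)] From fewer than $\alpha$ names, form their \emph{limit}. This is the closure of their union if that is disjoint from $\dot S_\zeta$, and $\emptyset$ otherwise.
\item[(T4)] From $\langle\sigma_\gamma\mid\gamma<\alpha\rangle$, form $\sigma_{\dot\gamma}$, where $\dot\gamma<\alpha$ is defined in $L[a,\dot K]$ by a given formula from a given $a\subseteq V_\alpha$.
\end{enumerate}
Then $|\Sigma_\zeta|\le\lambda$. Each member is forced to be a closed subset of one fixed ordinal below $\lambda$, and to be disjoint from $\dot S_\zeta$. This completes the definition of the forcing.

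Everything in the rest of this section is proved by induction on $\alpha$.

\subsection{Operations on blocks}

A \emph{context} is a pair $(x,w)$, where $x$ is a stem with top $\beta$ and $w$ is a partial function from $[\alpha,\alpha^*)$ to $\beta^*$ of size at most $\beta$. Let $r[x,w]$ be the condition $x\fr r$ with $f$ replaced by $f\oplus(w\res d)$. We call these conditions the \emph{contexts of $r$}. Every extension of a context of $r$ directly extends a context of $r$ with the same stem as that extension.

The block $r$ \emph{decrees} a statement if all its contexts force it. Two blocks that have the same $f$ and $c$, and agree on a large set of objects, decree the same statements. Indeed, an extension of a context of one can be shrunk to an extension of a context of the other.

Write $s\preceq r$ if $s[x,w]\le^*r[x,w]$ for all contexts. Contexts at $\hat u$ lift through $u$. So $s\preceq r$ means that the base of $s$ extends that of $r$, the domains of the terms grow, and each $(s\dn u)\res\zeta$ decrees that $t^s(u)(\zeta)$ end-extends $t^r(u)(\zeta)$.

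\begin{lemma}\label{meet}
If $\dom w\subseteq\dom f^r$ and $x\fr s\le^*r[x,w]$, then there is $r'\preceq r$ with $r'[x,w]\le^*x\fr s$.
\end{lemma}
\begin{proof}
Use the base of $s$, restoring the values of $f^r$ on $\dom w$. Use the terms $t^r(u)(\zeta)\wedge t^s(u)(\zeta)$. They always end-extend the terms of $r$. By induction on coordinates, $r'[x,w]$ forces them to equal the terms of $s$.
\end{proof}

\begin{lemma}\label{press}
Let the objects of $r$ be $\tau$-tidy. Suppose that $s_u\preceq r\dnt\tau u$ for all $u$ in a set $B\in E_{\alpha,\tau}(d)$. Then there is $s\preceq r$ such that, for each object $u$ of $s$ in $Y_\tau$, we have $u\in B$ and $s\dnt\tau u$ is a shrinking of $s_u$. The term $c$ and the terms outside $L_\tau\cup Y_\tau$ are unchanged.
\end{lemma}
\begin{proof}
Let $(\bar f,\bar A,\bar h,\bar t,\bar c)$ be the block of $M_{\alpha,\tau}$ represented by $u\mapsto s_u$. Give $s$ the function $\bar f$. On $L_\tau$ use $\bar A$, $\bar h$ and $\bar t$. On $Y_\tau$ use the objects that restrict into $B$, and let $t^s(u)$ be the last component of $s_u$. Take everything else from $r$. By \L o\'s's theorem, $s\dnt\tau u=s_u$ on a set of $\tau$-measure one, and we shrink to that set.

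For $v$ in $L_\tau\cup Y_\tau$, tidiness implies that $s\dn v$ agrees on a large set with $s_v$ or with a lower block of some $s_u$. So it makes the required decrees.
\end{proof}

A \emph{selector} is one of three rules $\vartheta$ applied to initial segments of $K$: the least point above a fixed $\beta$, the rule $\kappa_i$, or the state of a fixed clock. If $\gamma$ is a limit point of $K$ and $\vartheta(K\cap\gamma)$ is defined, then this value is less than $\gamma$ and equals $\vartheta(K\cap\gamma')$ for all large $\gamma'<\gamma$. It can be used in (T4) at $\gamma$.

\begin{lemma}[Gluing]\label{glue}
Let $\vartheta$ be a selector. Let $r_\gamma\preceq r$ for $\gamma<\alpha$, where each base extends the earlier ones. Then there is $s\preceq r$ such that:
\begin{enumerate}
\item on the objects above $\gamma$, the base of $s$ extends that of $r_\gamma$;
\item $t^s(u)(\zeta)$ equals $t^{r_\gamma}(u)(\zeta)$ if $\vartheta(\dot K\cap\hat u)=\gamma$, and equals $t^r(u)(\zeta)$ if this value is undefined;
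\item if $\gamma'\le\gamma$ and $r_\gamma\preceq r_{\gamma'}$, then $(s\dn u)\res\zeta$ decrees that $t^s(u)(\zeta)$ end-extends $t^{r_{\gamma'}}(u)(\zeta)$ whenever $\vartheta(\dot K\cap\hat u)=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the union of the functions $f$ and the diagonal intersection of the sets. Put $h(\hat u)=\bigcup_{\gamma<\hat u}h^{r_\gamma}(\hat u)$. Define the terms by (2), using (T4).

Suppose that $q$ extends a context of $(s\dn u)\res\zeta$ and forces the value $\gamma$. Extend $q$ so that its top is at least $\gamma$ and it forces the same value at all later points. Then $q$ extends a context of $(r_\gamma\dn u)\res\zeta$. The decrees of that block give (3) and $s\preceq r$.
\end{proof}

We often choose the blocks $r_\gamma$ \emph{separately}. This means that $r_\gamma$ is found by extending the block that has the terms of $r$ and a base extending all earlier bases.

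\subsection{Closure}

Let $\alpha<\kappa$ and $o(\alpha)>0$. A condition $p=x\fr r\in\bP_{\alpha,\zeta}$ \emph{certifies} $\delta\in E^\lambda_{<\alpha}$ if the following holds for almost all $u$: for every canonical stem $x'$ extending the stem of $p\fr u$, the block $r\up u$ forces in $\bX_{x',\zeta}$ that $\delta\in\dot C^{x'}_\zeta$.

\begin{lemma}\label{cert}
The set of ordinals certified by $p$ grows when $p$ is extended, and it is closed under suprema of fewer than $\alpha$ ordinals. The condition $p$ forces it to be disjoint from $\dot S_\zeta$.
\end{lemma}
\begin{proof}
Let $q\le p$. Almost every $u$ overwrites the changes that the new objects of $q$ made to $f$. So the block of $q\fr u$ is $\le_{x'}r\up u$ for the relevant $x'$, which gives the first claim. The second follows from $\alpha$-completeness.

Suppose that $q$ certifies $\delta$ and forces $\delta\in\dot S_\zeta$. Shrink $q$ to objects $u$ that witness the certification and have $\delta\in T_{\hat u}$. Add one of them, and extend further to a weak condition $x'\fr s$. Then $s$ forces that $\dot S^{x'}_\zeta$ is nonstationary and that $\delta\in\dot S^{x'}_\zeta\cap\dot C^{x'}_\zeta$. This contradicts the choice of $\dot C^{x'}_\zeta$.
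\end{proof}

\begin{definition}
Let $p=x\fr r\in\bP_\alpha$.
\begin{enumerate}
\item $p$ is \emph{good at $\zeta$} if $p\res\zeta$ either forces $c(\zeta)=\emptyset$, or certifies some $\delta$ and forces $\max c(\zeta)=\delta$.
\item $p$ is \emph{good for a clock} if the following holds. Let $x'\fr r'\le p$, where $r'$ has the terms of $r$ and $x'$ decides the state $\gamma$. Then $x'\fr(r'\dnt{\tau(\gamma)}u)$ is a good condition for every object $u$ of $r'$ in $Y_{\tau(\gamma)}$.
\item If $\alpha<\kappa$, then $p$ is \emph{good} if its objects are typical and it is good at all $\zeta$ and for all standard clocks.
\end{enumerate}
A block has one of these properties if all its contexts do.
\end{definition}

By induction, these properties survive strengthening the stem or the base, and replacing terms by terms that are forced to be equal to them. Goodness for a clock does not involve $c$. Goodness at $\zeta$ survives any extension that keeps $c(\zeta)$.

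\begin{lemma}\label{safe}
Let $\eta<\alpha$ and $p_i\in\bP_\alpha$ for $i<\eta$. Assume one of the following:
\begin{enumerate}
\item $v=\alpha$, and all $p_i$ are good at $\zeta$;
\item $v$ is an object of all $p_i$, $\hat v>\eta$, and $\hat v$ is covered by a clock for which all $p_i$ are good.
\end{enumerate}
Suppose that $q\in\bP_{\hat v,\zeta}$ extends every $(p_i\dn v)\res\zeta$ and forces the sets $t^{p_i}(v)(\zeta)$ to form a chain under end-extension. Then $q$ forces their limit to end-extend them all.
\end{lemma}
\begin{proof}
In case (1), the closure adds to the union at most its supremum, which $q$ certifies. So Lemma \ref{cert} applies.

In case (2) it suffices to treat a dense set of $q$. So assume that $q$ forces $\dot K\cap\hat v$ to have state $\gamma$, and that its stem $x'$ has top at least $\gamma$. Then $x'$ decides the state $\gamma$, and the objects of $q$ lie in $L_{\tau(\gamma)}$. For each $i$, there is an extension $x'\fr r_i'$ of $p_i$ that has the terms of $p_i$ and still has $v$ as an object, and such that $q$ extends $(x'\fr(r_i'\dn v))\res\zeta$.

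If $\hat v\in Y_{\tau(\gamma)}$, let $u=v$. Otherwise $\hat v\in L_{\tau(\gamma)}$, and we choose a common object $u>v$ in $Y_{\tau(\gamma)}$. The conditions $x'\fr(r'_i\dnt{\tau(\gamma)}u)$ are good. Apply the lemma to them at $\hat u$. If $u=v$, use case (1). If $u>v$, use case (2) for the typical object $v\circ u^{-1}$.
\end{proof}

Consider a $\preceq$-decreasing sequence of blocks of limit length $\eta<\alpha$. Its \emph{limit} is formed by taking unions of the components $f$ and $h$, keeping the common objects above $\eta$, and applying (T3) at each coordinate. We use the same construction for $\le^*$-decreasing conditions with a fixed stem.

\begin{corollary}\label{limit}
Suppose that at each $\zeta$, either $c(\zeta)$ is eventually constant or cofinally many members of the sequence are good at $\zeta$. Suppose that each common object either has an eventually constant term or is covered by a clock for which cofinally many members are good. Then the limit is a lower bound. It has each of the goodness properties that cofinally many members have.
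\end{corollary}
\begin{proof}
In each context, use Lemma \ref{safe} and induction on coordinates. Goodness at $\zeta$ passes to the limit by Lemma \ref{cert}. Goodness for a clock passes to the limit by induction on $\alpha$.
\end{proof}

A \emph{schedule} for a nonempty set $I$ of fewer than $\alpha$ ordinals is the following sequence. For each $k\in I$ in increasing order, and each $k'\le k$ in $I$ in increasing order, list $k'$ and then $k$. Repeat the whole list $\omega$ times. Every member of $I$ occurs cofinally. Below any limit position, every sufficiently late entry is bounded by an entry that occurs cofinally below that position.

\begin{proposition}\label{good}
Let $\alpha<\kappa$, $\xi\le\alpha^*$ and $\delta<\alpha^+$. Every block $r$ of stage $\xi$ has a good extension $s\preceq r$ of stage $\xi$ such that $s\res\zeta$ decrees $\max c^s(\zeta)>\delta$ for all $\zeta\in\dom c^r$.
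\end{proposition}

The proof follows three lemmas. The first uses the proposition only at smaller cardinals.

\begin{lemma}\label{lower}
Every block has a $\preceq$-extension, with the same $c$, that is good for all standard clocks if $\alpha<\kappa$, and for any given fewer than $\kappa$ constant clocks if $\alpha=\kappa$. Only terms at objects covered by these clocks are changed.
\end{lemma}
\begin{proof}
Consider one clock first. Choose blocks $r_\gamma$ separately, as follows. Shrink to $\tau(\gamma)$-tidy objects, choose a good $s_u\preceq r\dnt{\tau(\gamma)}u$ for each $u$ in $Y_{\tau(\gamma)}$, and apply Lemma \ref{press}. Then glue along the state, obtaining $s$.

Suppose that $x'$ decides the state $\gamma$, and that $u$ is a later object in $Y_{\tau(\gamma)}$. A context of $s\dnt{\tau(\gamma)}u$ with stem $x'$ forces the state to remain $\gamma$ up to $\hat u$. So it forces its terms to equal those of $s_u$, and it is good.

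For several constant clocks, shrink so that the objects are tidy and the sets $L_\tau\cup Y_\tau$ increase with $\tau$. Treat the clocks according to a schedule. The step for $\tau$ changes terms only on $L_\tau\cup Y_\tau$. So Corollary \ref{limit} applies at every limit position, and the final limit is good for each clock.
\end{proof}

Suppose that Proposition \ref{good} holds at stage $\xi$, or that $\alpha=\kappa$. Then any recursive construction of $\preceq$-decreasing blocks can pass through all limits below $\alpha$, if we insert an extra move after each step. For $\alpha<\kappa$, we pass to a good block. For $\alpha=\kappa$, we shrink so that one constant clock covers all objects with nonempty terms, and we make the block good for this clock and all those chosen earlier. Corollary \ref{limit} then applies at the limits. We call such a construction a \emph{run}. The next two lemmas hold at any stage at which runs are available.

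\begin{lemma}\label{level}
Fix $\beta<\alpha$. For each stem $x$ with top $\beta$, let $\mathcal D_x$ be a family of at most $\alpha$ dense open subsets of $\bX_x$. Every $r$ has an extension $s\preceq r$ such that the block of $s[x,w]$ lies in $\bigcap\mathcal D_x$ for all contexts with top $\beta$. In particular, $\bX_x$ adds no $\alpha$-sequences.
\end{lemma}
\begin{proof}
Build a run $\langle r_\gamma\mid\gamma<\alpha\rangle$. Each step uses Lemma \ref{meet} to meet one dense set in one context. There are $\alpha$ tasks over each domain, and each $w$ over the final domain appears at a bounded step. So bookkeeping handles all tasks.

Glue along the least point above $\beta$. Suppose that a task for $(x,w)$ is completed by $r_\gamma$, and shrink $s[x,w]$ to the objects above $\gamma$. By Lemma \ref{glue}(3), the result extends $r_\gamma[x,w]$.
\end{proof}

\begin{lemma}[Fusion]\label{fusion}
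Let $o(\alpha)>0$, and let families $\mathcal D_x$ as above be given for all stems. Every $r$ has an extension $s\preceq r$ such that $s\up u\in\bigcap\mathcal D_x$ whenever $u$ is an object of $s$ and $x$ is a \emph{marked} stem with top $\hat u$.

If $\alpha<\kappa$, marked means canonical, and the objects of $s$ are typical. If $\alpha=\kappa$, marked means that the top is a point outside $L_{\tau^*}$, where $\tau^*$ is produced together with $s$, and the objects of $s$ are $\tau^*$-tidy.
\end{lemma}
\begin{proof}
Let $\alpha<\kappa$, and shrink to typical objects. For one $i<\rho$, choose the blocks $r_\gamma$ separately, by Lemma \ref{level} at $\gamma$, and glue along $\kappa_i$. If $x$ is canonical with index $i$ and top $\hat u$, then $x\fr(s\up u)$ forces the selector to equal $\hat u$ at all later points. So it extends $r_{\hat u}[x,u]$. A run of length $\rho$ handles all $i$.

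If $\alpha=\kappa$, take a run $\langle r_\gamma\mid\gamma<\kappa\rangle$ in which $r_\gamma$ satisfies Lemma \ref{level} at $\gamma$. Choose $\tau^*<\kappa^+$ such that almost all $v$ outside $L_{\tau^*}$ have $t^{r_\gamma}(v)=\emptyset$ for every $\gamma<\hat v$. Glue along the state of the constant clock $\tau^*$, and remove the exceptional and the untidy objects. Above a marked stem with top $\gamma$, the state is defined and at least $\gamma$ at every object that carries a term. Now use Lemma \ref{glue}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
We use induction on $\xi$. Shrink to typical objects. By Lemma \ref{lower}, only the term $c$ needs attention, so we may assume that $o(\alpha)>0$ and $\xi>0$.

\emph{Case 1: $\xi=\zeta+1$.} Let $\delta_0>\delta$ bound $c(\zeta)$. Build a run of length $\omega$ below $r\res\zeta$. At step $m$, use fusion so that, for all $u$ and all canonical $x$ with top $\hat u$, the block above $u$ forces a specific ordinal above $\delta_m$ into $\dot C^x_\zeta$. Let $\delta_{m+1}<\lambda$ bound these $\alpha$ ordinals. All contexts of the limit certify $\sup_m\delta_m$. Apply the induction hypothesis to the limit, and add this ordinal to $c(\zeta)$ by (T1). By Lemma \ref{cert}, the result is good.

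\emph{Case 2: $\xi$ is a limit and $\cf(\xi)\ne\alpha$.} If $\cf(\xi)>\alpha$, then $\dom c$ is bounded in $\xi$. Otherwise take $\langle\xi_i\mid i<\cf(\xi)\rangle$ increasing and cofinal. At step $i$, apply the induction hypothesis below $\xi_i$ and leave $c$ unchanged from $\xi_i$ on. Use Corollary \ref{limit} at limits.

\emph{Case 3: $\cf(\xi)=\alpha$.} Fix $\langle\xi_\gamma\mid\gamma<\alpha\rangle$ increasing and cofinal in $\xi$, and a schedule $\langle k(i)\mid i<\eta^*\rangle$ for $\rho$. We build $\preceq$-decreasing blocks $r_i$ and a continuous increasing sequence of ordinals $\delta_i>\delta$, such that $\delta_i$ bounds all the sets $c^{r_i}(\zeta)$.

Given $r_i$, choose blocks $r_{i,\gamma}$ separately, leaving $c$ unchanged from $\xi_\gamma$ on. By Lemma \ref{level} and the induction hypothesis at stage $\xi_\gamma$, we can arrange that $r_{i,\gamma}\res\xi_\gamma$ is good and that for all $\zeta\in\dom c^{r_i}\cap\xi_\gamma$:
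\begin{enumerate}
\item[(a)] $r_{i,\gamma}\res\zeta$ decrees that its set at $\zeta$ has maximum above $\delta_i$;
\item[(b)] for each context with top $\gamma$, the block of $r_{i,\gamma}[x,w]\res\zeta$ forces a specific ordinal above $\delta_i$ into $\dot C^x_\zeta$.
\end{enumerate}
Glue along $\kappa_{k(i)}$ and apply Lemma \ref{lower} to obtain $r_{i+1}$. Let $\delta_{i+1}$ also bound all ordinals that occur in (a) and (b).

Let $r_\eta$ be the limit at a limit position $\eta\le\eta^*$. At the coordinates below $\alpha$ it is a lower bound by Lemma \ref{safe}. We treat the coordinates $(\alpha,\zeta)$ by induction on $\zeta$. Take a generic containing a context of $r_\eta\res\zeta$.

If the values of $c^{r_i}(\zeta)$ are eventually constant, there is nothing to prove. Otherwise $\zeta<\xi_{\kappa_{k(i)}(K)}$ for arbitrarily late $i<\eta$. By the property of the schedule, there is $k$ occurring cofinally below $\eta$ such that $\zeta<\xi_\gamma$, where $\gamma=\kappa_k(K)$. Choose $q$ in the generic, below the given context, that has top at least $\gamma$ and forces $\kappa_k$ to equal $\gamma$ at all later points. For all large $i<\eta$ with $k(i)=k$, the condition $q$ extends a context of $r_{i,\gamma}\res\zeta$. By (a), it certifies an ordinal in $(\delta_i,\delta_{i+1}]$ and forces that ordinal into $c^{r_{i+1}}(\zeta)$. So the union has supremum $\delta_\eta$, and $q$ certifies $\delta_\eta$. By Lemma \ref{cert}, the limit term end-extends the earlier ones.

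At $\eta^*$ every $k$ occurs cofinally. Since the $\kappa_k(K)$ are cofinal in $\alpha$, the same argument shows that $r_{\eta^*}\res\zeta$ decrees $\max c(\zeta)=\delta_{\eta^*}$ for every $\zeta$ in the domain of its term. Almost all $u$ have $\zeta<\xi_{\hat u}$. For such $u$ and canonical $x$ with top $\hat u$, clause (b) applies at the cofinally many steps whose entry is the index of $x$. So $\delta_{\eta^*}$ is certified in every context.
\end{proof}

\subsection{The Prikry property and the cardinal structure}

\begin{lemma}\label{cc}
Let $\alpha<\kappa$ and $\lambda=\alpha^+$. Let $N\prec H(\chi)$ contain the construction and the stage $\xi$, with $\lambda\subseteq N$, $|N|=\lambda$ and ${}^\alpha N\subseteq N$. For every block $r$ there is a block $r^N\in N$ with the following property. If $X$ is a nonempty set of stems, $s\in N$, and $s\le_xr^N$ for all $x\in X$, then some block is $\le_x$ both $r$ and $s$ for all $x\in X$.

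Consequently $\bX_{x,\xi}$ and $\bP_{\alpha,\xi}$ are $\lambda^+$-cc.
\end{lemma}
\begin{proof}
For $\tau<o(\alpha)$, let $\bar t_\tau$ be the term of $M_{\alpha,\tau}$ represented by $t$. The values of $c$ and $\bar t_\tau$ at any $\zeta\in N$ belong to $N$, since they lie in sets of size at most $\lambda$ that belong to $N$. So $f\res N$, $h$, $c\res N$ and $\langle\bar t_\tau\res N\mid\tau<o(\alpha)\rangle$ belong to $N$.

The at most $\alpha$ measures concentrate on pairwise disjoint sets. Hence one function $t^N\in N$, over some domain in $N$, represents all the $\bar t_\tau\res N$. Form $r^N$ from $h$, $t^N$, $c\res N$ and an extension of $f\res N$ that includes this domain.

Given $s$, use $f\cup f^s$ and $h^s$. Use the terms of $s$ where they are defined, and those of $r$ elsewhere. For almost all $u$, the restriction of $t(u)$ to $\dom t^s(u)$ is $t^N(u)$. So this is the required common extension.

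It follows that every maximal antichain of $\bX_{x,\xi}$ in $N$ is included in $N$. The claim for $\bP_{\alpha,\xi}$ follows because there are $\alpha$ stems.
\end{proof}

Call an open set $O\subseteq\bP_\alpha$ \emph{stable} if a shrinking of $p$ lies in $O$ whenever the following holds for some $\tau$. The objects of $p$ are $\tau$-tidy, and some subset of $O$ is predense below $p$, has fewer than $\alpha$ members with any given top, and consists of extensions of $p$ that force their top to be the first point of $\dot K\setminus L_\tau$ above the top of $p$. The set of conditions that force a given statement is stable.

\begin{theorem}[Prikry property]\label{prikry}
Let $O$ be stable and let $x_0\fr r$ have top $\beta$. There is $r'\preceq r$ such that, if $x_0\fr r'$ has an extension in $O$, then it has one with top $\beta$. In particular, every statement is decided by an extension with the same top.
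\end{theorem}
\begin{proof}
If $o(\alpha)=0$, remove all objects. So let $o(\alpha)>0$. The induction hypothesis and Lemmas \ref{meet} and \ref{level} give the following at each cardinal below $\alpha$.
\begin{enumerate}
\item[$(*)$] Given a statement and a top, every block has a $\preceq$-extension $s$ such that, for every context $(x,w)$ with that top, there is $x'$ extending $x$ for which a shrinking of $s[x',w]$ decides the statement.
\end{enumerate}

\emph{Step 1.} By fusion and a diagonal intersection, we may assume the following for all objects $u$ and marked stems $x$ with top $\hat u$. If $x\fr(r\up u)$ has an extension in $O$ with stem $x$, then it lies in $O$.

For each point $\gamma$ there are at most $\gamma^*$ pairs $(z,u)$ with $z\in\bP_\gamma$ and $\hat u=\gamma$. Using the closure of the collapse, strengthen $h(\gamma)$ so that it does the work of any larger $e$ for all these pairs. Let
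\[W=\{(z,u)\mid (z,h(\hat u))\text{ is marked and }(z,h(\hat u))\fr(r\up u)\in O\}.\]
Thus if $(z,e)\fr s\in O$ has a marked stem and extends $(z,h(\hat u))\fr(r\up u)$, then $(z,u)\in W$.

If $\alpha=\kappa$, we shrink once more. Let $p_1=x_1\fr(r\up u_1)\notin O$, where $x_1$ is marked with top $\hat u_1$. Let $B$ be the set of $u$ such that $(z,u)\in W$ for some direct extension $z$ of $p_1\dn u$ with stem $x_1$. Suppose that $B$ has measure one for some $\tau$. By Lemmas \ref{meet} and \ref{press}, there is $x_1\fr s\le^*p_1$, with $\tau$-tidy objects, such that $(x_1\fr(s\dnt\tau u),u)\in W$ for all its objects in $Y_\tau$. By stability, a shrinking of $x_1\fr s$ is in $O$. So $p_1\in O$, a contradiction. Hence all these sets $B$ are null, and we remove them by a diagonal intersection.

\emph{Step 2.} Let $\psi_u$ be the statement of $\bP_{\hat u}$ that $(z,u)\in W$ for some $z$ in the generic. We treat each standard clock in turn, or the constant clock $\tau^*$ if $\alpha=\kappa$.

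Choose blocks $r_\gamma$ separately. For each $u$ in $Y_{\tau(\gamma)}$, apply $(*)$ to $r\dnt{\tau(\gamma)}u$, the statement $\psi_u$ and the top $\max(\gamma,\beta)$. Then use Lemma \ref{press}. For a fixed context, normality makes $x'$ and the truth value independent of $u$ on a set of measure one. The shrinkings can be pressed down as in that lemma. Glue along the state.

After all clocks are treated, a diagonal intersection gives $r'\preceq r$ with the following property. Let $x_1$ decide the state $\gamma$ of one of these clocks and have top $\max(\gamma,\beta)$. Let $s=r'$ if this top is $\beta$, and otherwise let $s=r'\up u_1$ with $\hat u_1=\gamma$. Then some $x_1'$ extending $x_1$ satisfies:
\begin{itemize}
\item $x_1'\in V_{\hat v}$ for every object $v$ of $x_1\fr s$;
\item the conditions $x_1'\fr(s\dnt{\tau(\gamma)}u)$, for $u$ in $Y_{\tau(\gamma)}$, either all force $\psi_u$ or all force $\neg\psi_u$.
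\end{itemize}

\emph{Step 3.} Suppose that $x_0\fr r'$ has an extension in $O$. Marked stems are dense. So among the extensions in $O$ whose stem is marked or has top $\beta$, we can choose one with the least top. Suppose that this top is $\hat u>\beta$, and let $z$ be its part at $\hat u$. Then $(z,u)\in W$.

First suppose that $\alpha=\kappa$ and $\hat u\notin Y_{\tau^*}$. By tidiness, we can extend $z$ so that its own stem $x_1$ has its top $\hat u_1>\beta$ in $Y_{\tau^*}$. By the last shrinking in Step 1, $x_1\fr(r'\up u_1)\in O$. This contradicts minimality.

In the remaining cases $\hat u$ is a successor tick of one of our clocks. In case (B) we use the clock $\tau_i$, where $i$ is the index of the stem. Extend $z$ so that it decides the preceding tick $\gamma$ and fills it if $\gamma>\beta$. Let $x_1$ be the stem inside $z$ with top $\max(\gamma,\beta)$. We may assume that $x_1$ decides the state $\gamma$, and that it is marked if $\gamma>\beta$. Here we use that $\gamma\le\beta$ in case (B), and that in cases (A) and (C) every tick above $\beta$ is some $\kappa_i$.

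By tidiness $\hat u\in Y_{\tau(\gamma)}$, and $z$ extends $x_1\fr(s\dnt{\tau(\gamma)}u)$, with $s$ as in Step 2. Replacing $x_1$ by $x_1'$ in $z$ gives an extension of $z$, which forces $\psi_u$. So the first alternative of Step 2 holds. By stability, a shrinking of $x_1'\fr s$ lies in $O$. This again contradicts minimality.
\end{proof}

\begin{corollary}\label{many}
Let $(y,e)\fr r$ have top $\beta>0$. For $i<\beta^*$, let $O_i$ be dense below this condition and be a union of two stable sets. Then there are $e'\supseteq e$ and $r'\preceq r$ such that, for each $i$, the set of $y'$ with $(y',e')\fr r'\in O_i$ is dense below $y$.
\end{corollary}
\begin{proof}
Handle the pairs $(i,y')$ in a run of length $\beta^*$, using Theorem \ref{prikry} and Lemma \ref{meet}. The collapse above $\beta$ is $\beta^{*+}$-closed.
\end{proof}

\begin{theorem}\label{cards}
Let $G$ be $\bP_\kappa$-generic. The following hold in $V[G]$.
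\begin{enumerate}
\item For $\beta\in K$, every subset of $\beta^*$ lies in $V[G_\beta]$.
\item The cardinals between $\omega_1$ and $\kappa$ are the $(\beta^{+m})^V$ with $\beta\in K$ and $m\le n+1$. The singular ones are exactly the limit points of $K$.
\item Each limit point $\alpha<\kappa$ of $K$ is a strong limit, and $2^\alpha=\alpha^{+n}$.
\item $\kappa$ is inaccessible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Work below a condition with top $\beta'\ge\beta$. By Corollary \ref{many}, a given subset of $\beta^*$ is densely forced to lie in $V[G_{\beta'}]$. Now apply induction to $\bP_{\beta'}$.

(2) Let $\alpha<\kappa$ with $o(\alpha)>0$. We show that $\bP_\alpha$ preserves $\alpha^+$. Let $\dot F$ name a function from $\alpha$ to $\alpha^+$. By fusion, arrange the following for each canonical $x$ with top $\hat u$ and each $i<\alpha$: if an extension of $x\fr(r\up u)$ with stem $x$ decides $\dot F(i)$, then a shrinking does. Since canonical stems are dense, only $\alpha$ values remain possible.

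The list of cardinals now follows by induction along $K$, from (1), the factorization \eqref{prod} and Lemma \ref{cc}. The limit points are singular by Lemma \ref{club}(3), and the other cardinals on the list are successors.

(3) By (1), Lemma \ref{cc} and a count of nice names, $2^\beta\le\beta^*$ for $\beta\in K$. For the lower bound, for each $\xi\in[\alpha,\alpha^*)$ choose $p_\xi\in G_\alpha$ with $\xi\in\dom f$. For large $\gamma\in K\cap\alpha$, let $F_\xi(\gamma)=u(\xi)$, where $u$ is the unique object with $\hat u=\gamma$ and $p_\xi\fr u\in G_\alpha$. For $\xi\ne\xi'$, take a common extension of $p_\xi$ and $p_{\xi'}$ in $G_\alpha$. Its objects are injective, so $F_\xi$ and $F_{\xi'}$ are eventually different.

(4) It remains to prove regularity. For a name $\dot\gamma$ for an ordinal below $\kappa$, let $O$ be the set of $q$ that force, for some $\tau_q$, that $\dot\gamma$ is below the first point of $\dot K\cap Y_{\tau_q}$ above the top of $q$. This set is dense and open.

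It is also stable. Given $p$, $\tau$ and a predense set as in the definition, choose $\tau'<\kappa^+$ above $\tau$ and all the $\tau_q$ for $q$ in that set. Shrink $p$ so that, at each of its points in $Y_{\tau'}$, the set $Y_\tau$ and the sets $Y_{\tau_q}$ for $q$ with smaller top are non-null. Then the first new point in $Y_{\tau'}$ bounds $\dot\gamma$.

Now let $\dot F$ name a function from some $\eta<\kappa$ to $\kappa$. Take a condition with top $\beta\ge\eta$, and apply Corollary \ref{many} to the sets $O$ for the values of $\dot F$. Fewer than $\kappa$ ordinals $\tau_q$ occur. Shrinking as before, one point of $K$ bounds the range of $\dot F$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Fix $\alpha<\kappa$ with $o(\alpha)>0$, a stage $\xi$, and $\lambda=\alpha^+$. For $\beta\in Z\cap\alpha$, let $\bX_\beta$ be the set of blocks of stage $\xi$, ordered by $s\le_\beta r$ if $s\le_xr$ for all stems $x$ with top $\beta$. By Lemma \ref{meet}, the identity is a projection from $\bX_\beta$ to each such $\bX_x$. For a generic $H\subseteq\bX_\beta$, let $H_x$ be the projected generic.

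\begin{lemma}\label{X}
Let $H$ be $\bX_\beta$-generic.
\begin{enumerate}
\item The good blocks form a dense $\lambda$-closed subset of $\bX_\beta$.
\item Stationary subsets of $T_\beta$ in $V[H_x]$ remain stationary in $V[H]$.
\item In $V[H]$, any fewer than $\alpha$ stationary subsets of $E^\lambda_{<\alpha}$ reflect at a common point of cofinality less than $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{good}, it suffices to find some lower bound for a decreasing sequence $\langle r_i\mid i<\eta\rangle$ of good blocks, where $\eta\le\alpha$. If $\eta<\alpha$, form the limit on a large set on which the bases are decreasing. For each $x$, the sequence becomes $\le^*$-decreasing after shrinking, so Corollary \ref{limit} applies.

If $\eta=\alpha$, form the diagonal base as in Lemma \ref{glue}. At each coordinate use the limit of the terms of the $r_i$ for $i<\dot\gamma$, where $\dot\gamma$ is the first point of $\dot K$ above $\beta$. Call this block $s$. Fix $x$ and $i_0$. Shrink $s$ to the objects $v$ above $i_0$ that lie in the shrinkings witnessing $r_{i'}\le_xr_i$ for all $i<i'<\hat v$. Consider an extension of $x\fr s$ that fills $\gamma$ and forces $\dot\gamma=\gamma$. By Lemma \ref{safe} and induction on coordinates, it extends $x\fr r_i$ for all $i<\gamma$. Such extensions are dense and have $\gamma>i_0$, so $s\le_xr_{i_0}$.

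(2) The quotient is equivalent to the set of good blocks in $H_x$, ordered by $\le_\beta$. A decreasing sequence in it of length less than $\alpha$ lies in $V$. Its limit is a $\le_\beta$-lower bound. It is also a greatest lower bound for $\le_x$, because a closed set that end-extends each member of a chain end-extends the closure of their union. So the limit lies in $H_x$, and by genericity so does a good $\le_\beta$-extension of it. Thus the quotient is $\alpha$-closed, and (F1) and (F2) apply.

(3) Lemma \ref{cc} shows that $\bX_\beta$ is $\lambda^+$-cc, and that $\bX_\beta\cap N$ is a complete subposet for $N$ as in that lemma. So the given sets lie in some $V[H\cap N]$. The good blocks in $N$ form a dense $\lambda$-closed subset of $\bX_\beta\cap N$, of size at most $\lambda$. By (F1) and (F2), the sets stay stationary when we force with $\Add(\lambda,1)$ over $V[H\cap N]$. By (F3) they then reflect at a common point, since $\alpha$ is reflecting. Their initial segments lie in $V$. If this point has cofinality $\alpha$, the measurability of $\alpha$ gives a common reflection point of smaller cofinality below it.
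\end{proof}

\begin{lemma}\label{pres}
Let $\beta<\beta'$ be consecutive points of $K\cap\alpha$. In $V$, let $\varepsilon<\lambda$ satisfy $\beta^*<\cf(\varepsilon)<\beta'$, and let $B\subseteq T_\beta\cap\varepsilon$ be stationary in $\varepsilon$. Then in $V[G]$, $\varepsilon$ has uncountable cofinality and $B$ is stationary in it.
\end{lemma}
\begin{proof}
Fix in $V$ a club $D\subseteq\varepsilon$ of order type $\eta=\cf(\varepsilon)$. We may assume that $B$ consists of limit points of $D$ of one cofinality. We claim that its copy in $\eta$ belongs to $I[\eta]$. This is clear for countable cofinality.

Otherwise, let $C$ witness that $\delta\in B$ belongs to $T_\beta$. Then $C\cap D$ is cofinal in $\delta$. Each of its bounded subsets is a subset of $\pi_{\delta'}[\beta]$ for some $\delta'\in D\cap\delta$. For each $\delta'$ there are at most $2^\beta<\eta$ such subsets, which proves the claim.

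By Theorem \ref{cards}(1), it suffices to consider the product \eqref{prod}. The Cohen factor adds no subsets of $\eta$. The collapse preserves the stationarity of $B$ by (F1), and gives $\varepsilon$ cofinality $\beta^{*+}$. The remaining factor has size at most $\beta^*$.
\end{proof}

\begin{lemma}\label{robust}
Let $\langle\dot Q_i\mid i<\eta\rangle$ be $\bP_{\alpha,\xi}$-names for subsets of $\lambda$. Suppose that $p_0$ forces $\eta<\cf(\alpha)$, and that no $\dot Q_i$ is fragile below any extension of $p_0$. Then there are $q\le p_0$ with top $\beta$, and $\varepsilon<\lambda$ with $\cf(\varepsilon)>\beta^*$, such that $q$ forces:
\begin{enumerate}
\item the next point of $\dot K$ after $\beta$ is above $\cf^V(\varepsilon)$;
\item each $\dot Q_i$ includes a subset of $T_\beta\cap\varepsilon$ that lies in $V$ and is stationary there.
\end{enumerate}
\end{lemma}
\begin{proof}
By fusion, take $p=x_0\fr r\le^*p_0$ such that $r\up u$ decides in $\bX_x$ whether $\dot Q_i^x$ is stationary, for all $i$, all $u$ and all canonical $x$ with top $\hat u$.

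Let $G'$ be $\bP_{\alpha,\xi}$-generic with $p\in G'$. For each $i$, choose $q_i\le p$ in $G'$ with no extension that is weak for $\dot Q_i$. Since $\eta<\cf(\alpha)$, some $\beta=\kappa_k(K)$ lies above $\eta$ and above the tops of all the $q_i$. Let $u$ be the object with $\hat u=\beta$ and $p\fr u\in G'$. Extend each $q_i$ inside $G'$ to a condition $(y_i,e_i)\fr s_i\le p\fr u$ whose stem is canonical with top $\beta$.

The $e_i$ lie in the generic for the collapse above $\beta$. By \eqref{prod} and the size of $\bP_\beta$, they are covered by a ground model subset of that generic of size at most $\beta^*$. So one collapse condition $e$ extends them all.

The condition $(y_i,e)\fr s_i$ has no weak extension. So $s_i$ forces $\dot Q_i^{(y_i,e)}$ to be stationary, and hence so does $r\up u$. In $V$ define
\[R_i=\{y\in\bP_\beta\mid r\up u\text{ forces in }\bX_{(y,e)}\text{ that }\dot Q_i^{(y,e)}\text{ is stationary}\}.\]
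We have shown that some $z\le p\dn u$ forces the generic for $\bP_\beta$ to meet every $R_i$. We now discard $G'$.

Let $H\subseteq\bX_\beta$ be generic with $r\up u\in H$. For $y\in R_i$, let $B_{i,y}$ be the value of $\dot Q_i^{(y,e)}$. There are at most $\beta^*$ such sets, and they are stationary in $V[H]$ by Lemma \ref{X}(2). By Lemma \ref{X}(3) they reflect, together with $E^\lambda_{\beta^*}$, at some $\varepsilon$ of cofinality less than $\alpha$. Thus $\cf(\varepsilon)>\beta^*$. Fix a club $D\subseteq\varepsilon$ of order type $\cf(\varepsilon)$.

For each $\delta\in B_{i,y}\cap D$ there is $s'\in H$ with $(y,e)\fr s'\Vdash\delta\in\dot Q_i$. These fewer than $\alpha$ blocks, together with $r\up u$, have a lower bound $s\in H$. All of these data lie in $V$. Shrink $s$ so that its objects are above $\cf(\varepsilon)$, and so that the fewer than $\alpha$ relations $\le_{(y,e)}$ involved, including $s\le_{(z,e)}r\up u$, become direct extensions.

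Let $q=(z,e)\fr s$. Then $q\le p$. Whenever $y\in R_i$ belongs to the generic, $B_{i,y}\cap D$ is included in $\dot Q_i$. By the choice of $z$, there is such a $y$ for every $i$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
Let $G$ be $\bP_\kappa$-generic. By Theorem \ref{cards}, only reflection remains to be proved. Let $\alpha<\kappa$ be a limit point of $K$, let $\eta<\cf^{V[G]}(\alpha)$, and let $\langle Q_i\mid i<\eta\rangle$ be stationary subsets of $\alpha^+$ in $V[G]$.

This sequence lies in $V[G_\alpha]$. By the chain condition, it has a sequence of nice names at some stage below $\alpha^*$. The bookkeeping hands us these names at some stage $\zeta$. By Proposition \ref{good} and genericity, the sets $c^p(\zeta)$ for $p\in G_\alpha$ have as their union a club in $\alpha^+$ disjoint from $S_\zeta$. So none of the names is fragile below a condition in $G_\alpha\cap\bP_{\alpha,\zeta}$.

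A condition in this filter that forces this, and forces $\eta<\cf(\alpha)$, satisfies the hypothesis of Lemma \ref{robust}. So do all its extensions. By density, the conclusion of that lemma holds for some $q\in G_\alpha$. By Lemma \ref{pres}, all the $Q_i$ reflect at $\varepsilon$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
We use a preparation of the kind found in \cite{HU}. Force with the Easton support iteration of $\Add(\alpha^+,1)$ over the inaccessible $\alpha\le\kappa$. This preserves $\gch$. The cardinal $\kappa$ remains $\kappa^+$-supercompact by Silver's lifting argument \cite{Cum}: the generic for the tail is built in $\kappa^{++}$ steps, and the union of the image of the last Cohen generic is a master condition.

Adding one more Cohen subset of $\kappa^+$ gives an extension of the same form. So in the prepared model, $\Add(\kappa^+,1)$ forces that $\kappa$ is $\kappa^+$-supercompact. It therefore forces $\rfl_{<\kappa}(E^{\kappa^+}_{<\kappa})$, because the images of the sets under a witnessing embedding $j$ reflect at $\sup j[\kappa^+]$.

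In the prepared model, let $j\colon V\to M$ witness $\kappa^+$-supercompactness. Since $H(\kappa^{++})\subseteq M$, the cardinal $\kappa$ is reflecting in $M$. Since $j\res V_{\kappa+1}\in M$, it is also $\gamma$-strong in $M$ for every $\gamma<j(\kappa)$. By reflection, some $\alpha<\kappa$ satisfies the hypotheses of Main Theorem \ref{mt1}. Apply that theorem, and cut the extension off at the resulting inaccessible cardinal.
\end{proof}

\section*{Remarks and further developments}

The last proof shows that the hypothesis of Main Theorem \ref{mt1} has strictly lower consistency strength than $\gch$ together with a $\kappa^+$-supercompact cardinal. We do not know the exact strength of the conclusion. We also do not know whether reflection at successors of regular cardinals can be added to it.

Our argument uses none of the lemmas of \cite{Oren}. There a single club is added, and the generic is projected onto a closed poset of names. We could not verify that this map preserves order when an extension shrinks a measure one set inside the stem. This is why we destroy fragile sets by an iteration.

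\end{document}
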